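# Folding transitions of hetero-polymers with slow sequence selection: exact results for any number of monomer orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hetero-polymers in which fast folding is coupled to slow genetic selection of the sequence. Their phase diagrams have so far been calculated with replicas, for $q\le3$ orientations per monomer. We prove that replica symmetry is exact at every ratio $n>0$ of the two temperatures, also with steric forces, and determine how the polymer folds for every $q\ge3$. In the mean-field model with arbitrary polarities, stable states have one of three forms, and a new inequality reduces the folding threshold at given composition to a minimization over one variable. For two species and $q\ge4$ the swollen phase is always followed by a partially folded one, from which the fully folded phase can be reached only by a jump. For $q\ge5$ folding is first order under any selection pressure, even with moderate steric forces. For two species and $q=3,4$ we give a necessary and sufficient condition for it to be continuous.

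## 1. Introduction

A protein can do its work only if its chain of amino-acids folds, and natural sequences have been selected for their ability to do so. A statistical theory of folding should therefore not draw the sequence at random. One can instead let it evolve, slowly and with its own noise level, in response to the free energy of the fast folding process. This leads to a replica theory whose replica dimension $n$ is the ratio of two temperatures [1].

Chakravorty, Coolen and Sherrington [2] carried out this programme for a mean-field hetero-polymer with two species and $q$ orientations per monomer. They showed that the replica-symmetric (RS) solution is locally stable, found that the swollen state destabilizes at $T=2J/q$, and obtained bifurcation diagrams for $q=2,3$. They assumed that the order parameters take at most three values, and expected only quantitative changes for $q>3$. The same expectation appears in the work of Skantzos, van Mourik and Coolen [3] on fixed sequences, together with a conjectured phase diagram for $q=3$. Rabello et al [4] added steric forces and larger alphabets, and solved the resulting equations for $q=2$ within the RS ansatz. Rigorous results exist for the Curie–Weiss–Potts model [5] and for its version with positive site weights [6]. These describe polarities of one sign, for which a single orientation is favoured. With both signs, hydrophobic and hydrophilic monomers can condense at two different orientations.

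Our objective is to settle this case for general $q$. We prove the three-value assumption, but find that the physics changes qualitatively at $q=4$ and again at $q=5$. The main tool is an inequality stating that two condensates gain less free energy together than the sum of what they gain separately.

We first solve the model without replicas. We then classify its stable states and find the folding threshold and the order in which phases appear. Finally we determine the order of the transition, for $q\ge5$ and for $q=3,4$. Three technical estimates are proved in the appendices.

## 2. The model and its solution

### 2.1 Model definitions

Monomer $i=1,\dots,N$ belongs to one of $M$ species $\lambda_i$. It has polarity $\xi_i=\xi(\lambda_i)$, with $0<|\xi_i|\le1$, and orientation $\phi_i\in\mathbb Z_q$, with $q\ge3$. Writing $K=\beta J>0$, we take

$$
\beta H=-NK|m|^2-\sum_{i=2}^{N-1}b_{\lambda_i}(\phi_{i-1},\phi_i,\phi_{i+1}),\qquad m_\phi=\frac1N\sum_i\xi_i\,\delta_{\phi_i,\phi}. \tag{1}
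$$

The steric terms are invariant under a common rotation of all angles and obey $|b_\lambda|\le B$. The forces of [4] are of this form, with $B=\beta J_s$. The model of [2] has $B=0$ and $\xi_i=\pm1$; we call this the *binary model*.

Let $Z[\lambda]=\sum_\phi e^{-\beta H}$. The sequence equilibrates at inverse temperature $\tilde\beta=n\beta$ in the potential $V(\lambda)-\beta^{-1}\log Z[\lambda]$, where the functionality potential $V$ is arbitrary. Let $\nu\propto e^{-\tilde\beta V}$ be the sequence distribution in the absence of folding. The joint stationary distribution and the reduced free energy are

$$
P(\lambda,\phi)\propto\nu(\lambda)Z[\lambda]^{n-1}e^{-\beta H},\qquad \Psi_N=\frac1{nN}\log\sum_\lambda\nu(\lambda)Z[\lambda]^n. \tag{2}
$$

Our order parameter is $z=2Km\in\mathbb R^q$, which is $\beta J\boldsymbol L$ in [2]. Its spread is $\Delta(z)=\max_\phi z_\phi-\min_\phi z_\phi$.

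### 2.2 Solution without replicas

For $z\in\mathbb R^q$ define

$$
Y_z[\lambda]=e^{-N|z|^2/4K}\sum_\phi\exp\Big(\sum_i\xi_iz_{\phi_i}+\sum_ib_{\lambda_i}\Big). \tag{3}
$$

For integer $n$, the sum $\sum_\lambda\nu Y_z^n$ is the replicated partition function with the same field $z$ in every replica. This RS restriction loses nothing.

**Result 1.** *For every $N$, every real $n>0$, every $V$ and all steric forces,*

$$
0\le\Psi_N-\max_z\frac1{nN}\log\sum_\lambda\nu(\lambda)Y_z[\lambda]^n\le\Big(1+\frac1n\Big)\frac{qM\log(N+1)}N. \tag{4}
$$

*Proof.* We use the standard linearization $K|m|^2\ge z\cdot m-|z|^2/4K$, which is an equality at $z=2Km$. The vector $2Km$ is fixed by $qM$ occupation numbers, so it ranges over a set $\mathcal S$ of at most $(N+1)^{qM}$ points. Hence $\max_zY_z\le Z\le\sum_{z\in\mathcal S}Y_z$. For $n>0$ this gives $Y_z^n\le Z^n\le|\mathcal S|^n\sum_{z'\in\mathcal S}Y_{z'}^n$, and we average over $\nu$. ∎

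The same bounds give

$$
P(2Km=z\,|\,\lambda)\le Y_z[\lambda]\big/\max_{z'}Y_{z'}[\lambda]. \tag{5}
$$

### 2.3 The mean-field solution

Except in section 4 we now put $B=0$. Let $c$ be the composition of the sequence, i.e. its vector of species frequencies, and let $\langle\cdot\rangle$ denote averages over $c$. Then $Y_z=q^Ne^{NF_c(z)}$, with

$$
F_c(z)=\Big\langle\log\frac1q\sum_\phi e^{\xi z_\phi}\Big\rangle-\frac{|z|^2}{4K}. \tag{6}
$$

Of $V$ we assume only that $c$ obeys a large deviation principle under $\nu$, with some rate function $I$. Since $N^{-1}\log Z=\log q+\max_zF_c(z)+o(1)$ uniformly, Varadhan's lemma [7] gives

$$
\lim_{N\to\infty}\Psi_N=\log q+\max_{c,z}\{F_c(z)-I(c)/n\}. \tag{7}
$$

We call the maximizers *equilibria*. The same lemma, together with (5), shows that $(c,2Km)$ concentrates on them.

In the binary model $c$ is specified by $p=\langle\xi\rangle$, and the species have frequencies $a_\pm=(1\pm p)/2$. For the potential $V=\sum_i\mu_i\xi_i$ of [2], where the forces $\mu_i$ have a limiting distribution, the Gärtner–Ellis theorem [7] gives

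$$
I(p)=\sup_t\Big\{tp-\Big\langle\log\frac{\cosh(t-\tilde\beta\mu)}{\cosh\tilde\beta\mu}\Big\rangle_\mu\Big\}. \tag{8}
$$

Maximizing (7) over $p$ then reproduces the RS free energy of [2]. As in that paper, $z$ is *locally stable* if it is a local maximum of $\max_c\{F_c(z)-I(c)/n\}$. It is then also a local maximum of $F_c$, for any $c$ that attains the inner maximum.

The mean $\bar z$ of the components of $z$ decouples. With $w=z-\bar z(1,\dots,1)$ we have $F_c(z)=\bar z\langle\xi\rangle-q\bar z^2/4K+F_c(w)$. We write $G_c(z)=F_c(w)$ for the gain over the uniform state. Equilibria thus maximize

$$
K\langle\xi\rangle^2/q+G_c(w)-I(c)/n. \tag{9}
$$

## 3. General analytical results

### 3.1 Locally stable states

**Result 2.** *Up to a permutation and an additive constant, every local maximum of $F_c$ has one of three forms:*

- *swollen: $(0,\dots,0)$;*
- *partially folded: $(S,0,\dots,0)$ with $S\ne0$;*
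- *fully folded: $(S,0,\dots,0,-R)$ with $S,R>0$.*

*Proof.* At the given point put $A_\xi=\sum_\phi e^{\xi z_\phi}$, $v^\xi_\phi=e^{\xi z_\phi}/A_\xi$ and $u(t)=t/2K-\langle\xi e^{\xi t}/A_\xi\rangle$. Stationarity means $u(z_\phi)=0$ for all $\phi$, and

$$
-\partial_\phi\partial_\psi F_c=u'(z_\phi)\,\delta_{\phi\psi}+\langle\xi^2v^\xi_\phi v^\xi_\psi\rangle. \tag{10}
$$

If $z_\phi=z_\psi$ with $\phi\ne\psi$, testing (10) on the difference of the two unit vectors gives $u'(z_\phi)\ge0$. So a repeated value has $u'\ge0$.

Since $u'''=-\langle\xi^4e^{\xi t}/A_\xi\rangle<0$, the function $u'$ is strictly concave and $u$ has at most three zeros. If three values occur, $u'$ is positive at the middle one and negative at the outer ones, which therefore cannot be repeated. If two values occur and both are repeated, then $u'>0$ between them, which is impossible between two zeros of $u$. ∎

The names of the three forms follow [3].

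### 3.2 The folding threshold at given composition

The gain of a partially folded state is

$$
g_c(S)=\langle\ell(\xi S)\rangle-\frac{(q-1)S^2}{4qK},\qquad \ell(x)=\log\frac{e^x+q-1}q-\frac xq. \tag{11}
$$

In Appendix A we prove that, at every stationary point of $F_c$ of fully folded form,

$$
G_c(S,0,\dots,0,-R)<g_c(S)+g_c(-R). \tag{12}
$$

This fixes the folding threshold for any alphabet and any $q$.

**Result 3.** *Let*

$$
K_*(c)=\inf_{S\ne0}\frac{(q-1)S^2}{4q\,\langle\ell(\xi S)\rangle}. \tag{13}
$$

*The swollen state is the only global maximum of $F_c$ for $K<K_*(c)$, and is not a global maximum for $K>K_*(c)$. Any fully folded global maximum satisfies both $g_c(S)>0$ and $g_c(-R)>0$.*

*Proof.* A fully folded global maximum has $G_c\ge g_c(S)$ and $G_c\ge g_c(-R)$, so (12) forces both to be positive. For $K<K_*$ we have $g_c(S)<0$ for all $S\neq0$, and Result 2 leaves only the swollen state. For $K>K_*$ some $g_c(S)$ is positive. ∎

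With $Q=q^2/(q-1)$ we have $\ell(x)=x^2/2Q+(q-2)x^3/6qQ+O(x^4)$. The limit $S\to0$ in (13) is therefore $q/2\langle\xi^2\rangle$, the point where the swollen state becomes locally unstable. If $\langle\xi^3\rangle\ne0$, folding occurs strictly before this point. We will also need

$$
j(x)=\ell(x)+\ell(-x)=\log\Big[1+\frac2Q(\cosh x-1)\Big]=\frac{x^2}Q+\frac{(Q-6)x^4}{12Q^2}+O(x^6). \tag{14}
$$

Note that $Q<6$ for $q=3,4$, whereas $Q>6$ for $q\ge5$.

### 3.3 The sequence of phases under selection

We now consider the binary model with arbitrary $I$ and $n$. By (13), $1/K_*(p)$ is convex and even in $p$. Hence $K_*(p)$ lies between

$$
K_*(1)=\frac{q-1}{q-2}\log(q-1)\qquad\text{and}\qquad K_0\equiv K_*(0)=\frac q2\inf_{S>0}\frac{S^2}{Q\,j(S)}. \tag{15}
$$

The first of these is the known Potts transition point [5]. In part (a) below we vary $J$, keeping both temperatures and $V$ fixed. Parts (b) and (c) hold at each point of parameter space, so they also apply to cooling.

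**Result 4.**

*(a) There is a single folding point $K_{\rm f}\in[K_*(1),K_0]$. All equilibria are swollen for $K<K_{\rm f}$, and none is for $K>K_{\rm f}$. It is the largest $K\le K_0$ for which*

$$
\max_{p,S}\Big\{\frac{Kp^2}q+g_p(S)-\frac{I(p)}n\Big\}=\max_p\Big\{\frac{Kp^2}q-\frac{I(p)}n\Big\}. \tag{16}
$$

*(b) No equilibrium is fully folded for $K\le K_0$. For $q\ge4$ there is a $K_1>K_0$, depending only on $q$, such that all equilibria are partially folded for $K_{\rm f}<K<K_1$. Moreover, every locally stable fully folded state then obeys*

$$
\min(S,R)>\tfrac12\log(q-\tfrac52). \tag{17}
$$

*(c) A locally stable state with $K(1-|p|)\ge q$ is fully folded.*

*Proof.* We begin with (b). We have $\ell''(x)=\frac14\cosh^{-2}[\frac12(x-\log(q-1))]$, so $\ell(x)>\ell(-x)$ for $x>0$. At a fully folded equilibrium with $p\ge0$, Result 3 therefore gives $g_0(-R)\ge g_p(-R)>0$. For $p\le0$ it gives $g_0(S)\ge g_p(S)>0$. In both cases $K>K_0$.

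The bound (17) is proved in Appendix B. Stationary points also have $|z_\phi|\le2K$. For $q\ge4$ the set of $(K,p)$ with a fully folded global maximum is thus closed. Its smallest $K$, which we call $K_1$, is attained and so exceeds $K_0$. Together with (a), this proves (b).

For (a), put $W(p,K)=\max_wG_p(w)\ge0$. This function is convex and even in $p$, and non-decreasing in $K$. Suppose that $(p,w)$ with $w\ne0$ is an equilibrium at $K$, and that $(p',0)$ is one at $K'>K$. Then $W(p,K')>W(p,K)$, while $W(p',K)=W(p',K')=0$. Adding the two optimality inequalities for (9) gives

$$
(K'-K)(p'^2-p^2)/q\ge W(p,K')-W(p,K)>0.
$$

Hence $|p'|>|p|$, and convexity gives the contradiction $W(p',K')\ge W(p,K')>0$. So there is a single folding point, and Result 3 places it in the stated interval. For $K\le K_0$ no global maximum is fully folded, so $W=\max_Sg_p(S)$. This gives (16).

For (c), take a state $(S,0,\dots,0)$, allowing $S=0$. The condition $u'\ge0$ at its repeated value reads

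$$
\frac{K(1+p)}{e^S+q-1}+\frac{K(1-p)}{e^{-S}+q-1}\le1.
$$

One of the denominators is at most $q$, so $K(1-|p|)<q$. ∎

For $q\ge4$ the polymer thus cannot reach the fully folded phase without crossing a partially folded one, even when the two species are equally abundant. By (17) the second step is a jump. At given $p$, the partially folded global maximum is unique up to symmetry (Appendix B).

Taking $S=2\log q$ in (15) shows that, for large $q$,

$$
(1-o(1))\log q\le K_{\rm f}\le(2+o(1))\log q .
$$

The folding temperature is of order $J/\log q$, far above the instability temperature $2J/q$.

## 4. Results for $q\ge5$

Here we allow arbitrary alphabets and steric forces. The following statement holds for each sequence separately, and hence for every $V$ and $n$.

**Result 5.** *For each $q\ge5$ there are $B_q,\delta_q>0$, depending on the polarities $\xi(\lambda)$, with the following property. If $B\le B_q$, then for all $K,\varepsilon>0$*

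$$
\max_\lambda P\big(\varepsilon\le\Delta(2Km)\le\delta_q\,\big|\,\lambda\big)\to0
$$

*exponentially in $N$. For small $K$ one has $\Delta\le\delta_q$, and for large $K$ one has $\Delta>\delta_q$ with probability tending to one. Folding is therefore first order. For large $q$ one may take $B_q=\frac1{15}\log q$.*

*Proof.* For $w$ with zero mean define

$$
G_\lambda(w)=\frac1N\log\mathbb E_0\,e^{\sum_i\xi_iw_{\phi_i}}-\frac{|w|^2}{4K},
$$

where $\mathbb E_0$ is the Gibbs average with steric forces only. Every attainable $z=2Km$ has the optimal mean $\bar z=2K\langle\xi\rangle/q$. By (5), its probability is at most $\exp\{-N[\max G_\lambda-G_\lambda(w)]\}$, and there are only polynomially many such $z$.

In Appendix C we show that for $\Delta(w)\le\delta$

$$
G_\lambda(w)\le\Big(\frac{C_0\langle\xi^2\rangle}{2q}-\frac1{4K}\Big)|w|^2,\qquad C_0=(4e^{8B}-3)\,e^{6B+\delta}. \tag{18}
$$

Suppose that we can find $C>C_0$ and $S$ such that, for every polarity $\xi$ in the alphabet,

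$$
j(\xi S)-C\xi^2S^2/Q>4B+C\delta^2/4. \tag{19}
$$

There are two cases.

If $2KC\langle\xi^2\rangle\le q$, then (18) and $|w|^2\ge\Delta^2/2$ give $G_\lambda(w)\le-(1-C_0/C)\varepsilon^2/8K$ whenever $\varepsilon\le\Delta\le\delta$. Since $\max G_\lambda\ge0$, these states are exponentially rare.

If $2KC\langle\xi^2\rangle>q$, then (18) and $|w|^2\le q\Delta^2/4$ give $G_\lambda(w)\le C\delta^2/8$ whenever $\Delta\le\delta$. On the other hand, removing the steric forces changes $G_\lambda$ by at most $2B$. Averaging over the two states $(\pm S,0,\dots,0)$ thus gives

$$
\max G_\lambda\ge\tfrac12\big\langle j(\xi S)-C\xi^2S^2/Q\big\rangle-2B .
$$

By (19) this exceeds $C\delta^2/8$ by a margin independent of $\lambda$. All states with $\Delta\le\delta$ are then exponentially rare. For large $K$ every sequence falls in this second case, while for small $K$ we have $\Delta\le2K\le\delta$.

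It remains to satisfy (19). Since $Q>6$, equation (14) shows that it holds for a small $S\neq 0$ when $B=\delta=0$ and $C=1$. By continuity it holds for small positive $B$ and $\delta$, with $C$ slightly above $C_0$. For large $q$ take

$$
B=\tfrac1{15}\log q,\qquad C=11q^{14/15},\qquad\delta=C^{-1/2},\qquad S=2\log q/\min|\xi| .
$$

The left side of (19) is then at least $\log q-o(1)$, and the right side is $\frac4{15}\log q+\frac14$. ∎

The proof does not use the invariance under all permutations of the orientations, which steric forces destroy.

## 5. Results for $q=3$ and $q=4$

We return to the binary model. Comparison of Taylor coefficients shows that

$$
1+\frac2\kappa(\cosh x-1)<e^{x^2/\kappa}\qquad\text{for }x\ne0,\quad 0<\kappa\le6, \tag{20}
$$

because $2\kappa^{k-1}\le(2k)!/k!$ for all $k\geq1$, strictly for $k\ge3$. Hence $j(S)<S^2/Q$ for $S\ne0$, and $K_0=q/2$.

### 5.1 The order of the folding transition

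We call folding *continuous* if all equilibria at $K_{\rm f}$ are swollen. Otherwise swollen and compact equilibria coexist there, and it is first order. Define

$$
W(p)=\max_S\{a_+\ell(S)+a_-\ell(-S)-S^2/2Q\},
$$

which equals $W(p,q/2)$ by Result 4(b).

**Result 6.** *For $q=3,4$, folding is continuous if and only if*

$$
I(p)>I(0)+n\big[\tfrac12p^2+W(p)\big]\qquad\text{for all }p\ne0. \tag{21}
$$

*In that case $K_{\rm f}=q/2$.*

*Proof.* Condition (21) says that $p=0$ is the only equilibrium composition at $K=q/2$. If it holds, then (20) and Result 3 show that the equilibrium at $K=q/2=K_0$ is swollen. So $K_{\rm f}=q/2$ and folding is continuous.

Conversely, let folding be continuous. Limits of equilibria are equilibria, so the non-zero maximizers $w$ at $K>K_{\rm f}$ tend to zero as $K\downarrow K_{\rm f}$. The Hessian of $G_p$ at $w=0$, which is $1/q-1/2K$ times the identity, must then vanish. Thus $K_{\rm f}=q/2$. At this point $g_p(S)=p(q-2)S^3/6qQ+O(S^4)$, so a swollen state can be an equilibrium only if $p=0$. ∎

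Consider now the genetic forces (8), with the distribution of $\tilde\beta\mu$ held fixed.

If $\langle\tanh\tilde\beta\mu\rangle_\mu\ne0$, then $I$ is not minimal at $p=0$, and folding is first order for every $n$.

If $\langle\tanh\tilde\beta\mu\rangle_\mu=0$, then $I(0)=0$. Folding is continuous for $n<n_c$ and first order for $n>n_c$, where

$$
n_c=\inf_{p\ne0}\frac{I(p)}{\frac12p^2+W(p)}\le I''(0)=\frac1{\langle\cosh^{-2}\tilde\beta\mu\rangle_\mu}.
$$

In this case Jensen's inequality gives $I(p)\ge I_0(p)\ge p^2/2$, where $I_0$ is the rate function for $\mu\equiv0$.

For $\mu\equiv0$ and $n=1$ we have the mean-field cubic model, whose transition is known to become first order beyond three components [8, 9]. At $K=q/2$, maximizing over $p$ in (7) leaves

$$
\log\Big(\frac1q\sum_\phi\cosh z_\phi\Big)-\frac{|z|^2}{2q}.
$$

For $q=3$ this is negative for all $z\ne0$, by $\sum_\phi(\cosh z_\phi-1)\le\cosh|z|-1$ and (20) with $\kappa=6$. So (21) holds for $I_0$ at $n=1$. It follows that $n_c\ge1$ for $q=3$, and that *without genetic forces the $q=3$ polymer folds continuously if and only if $n\le1$*.

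For $q=4$ the same expression is positive at $z=(r,0,0,0)$ with $r$ small, so $n_c<1$ when $\mu\equiv0$. Nevertheless $n_c>0$. To see this, put $t=\min(|S|,S^2)$. By (14) and (20), $j(S)-S^2/Q\le-c_1t^2$ for some $c_1>0$, while $|\ell(S)-\ell(-S)|\le c_2t$. Hence $W(p)=O(p^2)$.

### 5.2 Phase diagram for $q=3$ at fixed composition

On numerical evidence it was conjectured in [3] that for $q=3$ there are two continuous transitions, one at $K=3/2$ and one on the curve

$$
K(x)=\frac{1+x\coth(x/2)}2,\qquad |p|=p(x)=\frac{x\cosh x+2x-3\sinh x}{x\sinh x+\cosh x-1},\qquad x>0. \tag{22}
$$

Discontinuous bifurcations near the first line were noticed in [2]. Result 3 shows that the equilibrium transition there is first order for every $p\ne0$, and lies at $K_*(p)<3/2$. The second line, however, is exact. Note that $K(x)$ increases from $3/2$ to $\infty$.

**Result 7.** *For $q=3$, the global maximum of $F_p$ is fully folded if and only if $K=K(x)$ and $|p|<p(x)$ for some $x>0$. It is then unique up to permutations, and the transition on (22) is continuous.*

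*Proof.* For $w$ with zero mean let $\alpha_\pm=\log\sum_\phi e^{\pm w_\phi}$, so that $\prod_\phi(s+e^{w_\phi})=s^3+e^{\alpha_+}s^2+e^{\alpha_-}s+1$. Differentiation with respect to $y$ verifies that

$$
\frac{y^2}2=\int_0^\infty\frac{ds}s\Big[\log\frac{s+e^y}{s+1}-\frac y{1+s}\Big].
$$

Summing over $y=w_\phi$ gives

$$
\frac{|w|^2}2=\Theta(\alpha)\equiv\int_0^\infty\frac{ds}s\log\frac{s^3+e^{\alpha_+}s^2+e^{\alpha_-}s+1}{(1+s)^3}. \tag{23}
$$

(The dependence of such sums on elementary symmetric polynomials has been studied in other contexts [10, 11].) The function $\Theta$ is defined on all of $\mathbb R^2$. Its Hessian is positive definite, since that of the integrand is. Therefore

$$
G_p=a_+\alpha_++a_-\alpha_--\log3-\Theta(\alpha)/2K
$$

is strictly concave in $\alpha$, and $\nabla\Theta$ is injective and open.

Let $U$ be the connected open set of $\alpha$ arising from three distinct $w_\phi$. There $w\mapsto\alpha$ is locally invertible. By concavity, a fully folded stationary point exists exactly when $K(1+p,1-p)\in\nabla\Theta(U)$, and it is then the only global maximum up to permutations.

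It remains to identify this region. Stationarity reads

$$
S=X_+(e^S-1)+X_-(1-e^{-S}),\qquad R=X_+(1-e^{-R})+X_-(e^R-1),
$$

with $X_\pm=K(1\pm p)/(e^{\pm S}+e^{\mp R}+1)$. Bounded $K$ implies bounded $S$ and $R$, so the boundary of the region comes from $R\to0$ or $S\to0$.

For $R\to0$ and $S=x$ we find $X_++X_-=1$ and $X_+-X_-=(x-\sinh x)/(\cosh x-1)$. Solving for $K$ and $p$ gives (22), and $S\to0$ gives its mirror image. The two branches meet at $(K,p)=(\frac32,0)$ and divide the half-plane $K>0$ into two components. Our region is open and connected, avoids the curve by injectivity, and has its boundary on it. So it is one of the two components. It contains no point with $K\le3/2$, by Result 4(b), and is therefore the one stated.

On the curve itself, the unique maximum of the concave function lies on $\partial U$. The global maximum is thus unique there too, up to permutations, and the transition is continuous. ∎

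### 5.3 The first compact state for $q=3$

Only for $q=3$ can the partially folded phase be skipped. Let the distribution of $\mu$ be symmetric, let $n<n_c$, and put $\gamma=n\langle\cosh^{-2}\tilde\beta\mu\rangle_\mu$, so that $\gamma<1$.

**Result 8.** *Just above $K=3/2$, the equilibria are fully folded, with $w\propto(1,0,-1)$ and $p=0$, if $\gamma<9/19$. They are partially folded if $\gamma>9/19$.*

*Proof.* By Result 6 all equilibria are close to $(p,w)=(0,0)$. Let $s_k=\frac13\sum_\phi w_\phi^k$. Then $s_4=\frac32s_2^2$ and $s_6=s_3^2+\frac94s_2^3$.

The odd part of $\log\frac13\sum_\phi e^{w_\phi}$ is $s_3/6+O(|w|^5)$, and it is multiplied by $p$ in (9). The even part first depends on the direction of $w$ through the sixth cumulant $s_6-15s_4s_2-10s_3^2+30s_2^3$. This contributes $-9s_3^2/720=-s_3^2/80$.

At $K=3/2$ the terms of (9) involving only $p$ are $-\frac12(\gamma^{-1}-1)p^2+O(p^4)$. Maximizing over $p$ therefore adds $\gamma s_3^2/[72(1-\gamma)]$ to leading order. By the implicit function theorem the result is analytic in $(K,w)$. It is invariant under permutations and under $w\to-w$, so it is an analytic function of $K$, $s_2$ and $s_3^2$. Its derivative with respect to $s_3^2$ at $K=3/2$, $w=0$ is

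$$
\frac{\gamma}{72(1-\gamma)}-\frac1{80},
$$

which changes sign at $\gamma=9/19$. At fixed $s_2>0$, the quantity $s_3^2$ vanishes for $w\propto(1,0,-1)$ and is largest when two components are equal. ∎

For $\mu\equiv0$ and $n<9/19$, the two-valued ansatz used in [2] for $\delta$-distributed forces thus misses the equilibrium state.

## 6. Discussion

Our aim was to find out how a hetero-polymer with a slowly selected sequence folds when its monomers have more than a few orientations. The replica-symmetric theory is exact, with or without steric forces. In the mean-field model stable states take at most three values, as had been assumed. The case $q=3$ is nevertheless exceptional. From $q=4$ onwards the binary polymer can fold completely only in two steps, the second of which is discontinuous. From $q=5$ onwards the first step is discontinuous too, and no functionality potential or genetic noise level can change this. Inequality (12) makes the first step computable for all $q$ from the two-variable problem (16).

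Some questions remain. For $q\ge4$ we have reduced the second transition to a maximization over $(p,S,R)$. We have not located it in closed form, nor shown that the fully folded state is unique. With steric forces, the order of the transition is still open for $q=3,4$ and for couplings above $B_q$. Finally, our results describe the stationary state in the adiabatic limit. It would be interesting to know how long the polymer stays trapped in the partially folded phase when the fully folded one is favoured.

## Appendix A. The inequality for two condensates

Here we prove (12). Put

$$
x=\xi S,\qquad y=\xi R,\qquad A=e^x+e^{-y}+q-2,\qquad \epsilon=\frac{(e^x-1)(1-e^{-y})}{qA}.
$$

Then $(e^x+q-1)(e^{-y}+q-1)=qA(1-\epsilon)$, so $0<\epsilon<1$. The definitions of $G_c$ and $g_c$ give

$$
G_c-g_c(S)-g_c(-R)=\langle-\log(1-\epsilon)\rangle-\frac{SR}{2qK}.
$$

Subtracting the stationarity equations of the two extreme components gives $(S+R)/2K=\langle\xi(e^x-e^{-y})/A\rangle$. Hence

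$$
\frac{SR}{2qK}=\Big\langle\frac{xy}{x+y}\,\frac{e^x-e^{-y}}{qA}\Big\rangle .
$$

After dividing by $\epsilon$, it suffices to show for each species that

$$
\frac{-\log(1-\epsilon)}\epsilon<\frac{xy}{x+y}\,\frac{e^x-e^{-y}}{(e^x-1)(1-e^{-y})}. \tag{A.1}
$$

Both sides are invariant under $(x,y)\to(-y,-x)$, so we may take $x,y>0$. Let $L(x)=\coth(x/2)-2/x$. We need three elementary estimates:

$$
\frac{e^x-1}{e^x+2}<\frac{3x}{6+x},\qquad\frac{e^y-1}{2e^y+1}<\frac{2y}{6+y},\qquad L(x)>\frac x{6+x}. \tag{A.2}
$$

After clearing denominators, they amount to the positivity of, respectively,

$$
3x-x^2+\sum_{k\ge4}\frac{(2k-6)x^k}{k!},\qquad\sum_{k\ge3}\frac{(3k-6)y^k}{k!},\qquad\sum_{k\ge4}\frac{(4k-12)x^k}{k!}.
$$

The last two are obviously positive. The first is at least $x(3-x+x^3/12)\ge5x/3$.

The left side of (A.1) is at most $1+\epsilon/[2(1-\epsilon)]$. Since $q\ge3$, (A.2) gives

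$$
\frac\epsilon{1-\epsilon}=\frac{e^x-1}{e^x+q-1}\cdot\frac{1-e^{-y}}{e^{-y}+q-1}\le\frac{e^x-1}{e^x+2}\cdot\frac{e^y-1}{2e^y+1}<\frac{6xy}{(6+x)(6+y)}.
$$

The right side of (A.1) equals

$$
1+\frac{xy\,[L(x)+L(y)]}{2(x+y)}>1+\frac{xy}{2(x+y)}\cdot\frac{6(x+y)+2xy}{(6+x)(6+y)}>1+\frac{3xy}{(6+x)(6+y)}.
$$

This proves (A.1), and hence (12).

## Appendix B. Stability analysis of the binary model

### Fully folded states

We prove (17). By the symmetry $(z,p)\to(-z,-p)$ we may take $S\ge R$. Let $z_0$ be the middle value and put $f(t)=1-2Ku'(z_0+t)$. Then $f''=f$, and $d\equiv1-f(0)>0$ by the proof of Result 2.

Since $u$ vanishes at all three values, $f$ has average 1 on both $[0,S]$ and $[-R,0]$. For a solution of $f''=f$ this means

$$
f(S)+f(0)=S\coth(S/2),\qquad f(-R)+f(0)=R\coth(R/2)>2.
$$

In particular $f(-R)-1>d$.

On at least one of the two intervals we have $f(t)\le f(0)\cosh t$. Hence $f(0)\ge\min(S/\sinh S,R/\sinh R)=S/\sinh S$, and

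$$
f(S)-1-2d=S\coth(S/2)+f(0)-3\ge\frac{S(\cosh S+2)}{\sinh S}-3>0.
$$

The last step follows from the Taylor series of $S(\cosh S+2)-3\sinh S$, whose coefficients are non-negative.

Now test (10) on the vector whose components are $\sinh R$ at the largest value, $\sinh S$ at the smallest, and $-\sinh(S+R)/(q-2)$ at each middle value. This vector is orthogonal to $v^+$ and $v^-$. Stability therefore requires

$$
0\le\frac{d\sinh^2(S+R)}{q-2}-[f(S)-1]\sinh^2R-[f(-R)-1]\sinh^2S .
$$

With the bounds above, this gives $(q-2)(\sinh^2S+2\sinh^2R)<\sinh^2(S+R)$. On the other hand, by $\cosh S\le1+\sinh S$ and the Cauchy–Schwarz inequality,

$$
\sinh^2(S+R)\le(e^R\sinh S+\sinh R)^2\le(e^{2R}+\tfrac12)(\sinh^2S+2\sinh^2R).
$$

Thus $e^{2R}>q-\frac52$, which is (17).

### Partially folded states

For $p\ge0$ and $S>0$ we have $g_p(S)\ge g_p(-S)$, strictly if $p>0$. So we need only consider $S>0$. There $g_p'''=a_+\ell'''(S)-a_-\ell'''(-S)$, with $\ell'''(-S)>0$. Writing $r=q-1$, we find

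$$
\frac{\ell'''(S)}{\ell'''(-S)}=\frac{(r-e^S)(1+re^S)^3}{(re^S-1)(r+e^S)^3}.
$$

This ratio equals 1 at $S=0$ and is negative for $S>\log r$. For $S<\log r$ its logarithmic derivative has the sign of $r+r^{-1}-4\cosh S$. It therefore crosses the level $a_-/a_+\le1$ at most once, and downwards.

Hence $g_p'$ is convex on a (possibly empty) initial interval and strictly concave afterwards, with $g_p'(0)=0$. It follows that $g_p$ has at most one local maximum with $S>0$.

## Appendix C. Fluctuations along the chain

Here we prove (18). For $0\le t\le1$, consider the chain with steric forces and site fields $t\xi_iw_{\phi_i}$.

Each $\phi_i$ enters at most three steric terms, so each of its values has probability at most $e^{6B+\delta}/q$. Hence ${\rm Var}(w_{\phi_i})\le e^{6B+\delta}|w|^2/q$.

Next cut the chain between two neighbouring sites. At most two steric terms cross the cut, so the distribution is a product measure reweighted by a factor in $[e^{-2B},e^{2B}]$. It therefore dominates $e^{-8B}$ times the product of its own two marginals. Consequently, any two functions of opposite sides have a correlation coefficient of modulus at most $\rho=1-e^{-8B}$.

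For $i<k$, the variables $\phi_i,\ (\phi_{i+1},\phi_{i+2}),\ (\phi_{i+3},\phi_{i+4}),\dots,\phi_k$ form a Markov chain with $\lceil(k-i)/2\rceil$ steps. Each step contracts centred functions in $L^2$ by a factor at most $\rho$. Therefore

$$
{\rm Var}\Big(\sum_i\xi_iw_{\phi_i}\Big)\le\frac{e^{6B+\delta}|w|^2}q\sum_{i,k}|\xi_i\xi_k|\,\rho^{\lceil|i-k|/2\rceil}\le\frac{e^{6B+\delta}|w|^2}q\Big(1+\frac{4\rho}{1-\rho}\Big)N\langle\xi^2\rangle .
$$

The right side equals $NC_0\langle\xi^2\rangle|w|^2/q$.

This variance is the second derivative in $t$ of $\log\mathbb E_0\exp(t\sum_i\xi_iw_{\phi_i})$. The first derivative vanishes at $t=0$, because rotation invariance makes each $\phi_i$ uniform and $w$ has zero mean. Taylor's theorem now gives (18).
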